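# Mean curvature flow of Lagrangian submanifolds with conical singularities: the optimal condition on the cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which special Lagrangian cones persist under the (generalized) Lagrangian mean curvature flow in (almost) Calabi–Yau manifolds of dimension $m\ge3$. A flow with conical singularities exists for a short time from every initial Lagrangian with given cones if and only if these cones are Legendrian stable and Jacobi integrable. For arbitrary cones there is at most one such flow. For small positive times its singular points and tangent cones move smoothly and its mean curvature is bounded. This extends a theorem of Behrndt for stable cones and solves his problem on the time regularity of the flow.

## 1 Introduction

### 1.1 Lagrangian mean curvature flow and conical singularities

Lagrangian mean curvature flow is a natural tool for finding special Lagrangian submanifolds, but it forms singularities. In the zero Maslov case Neves [18] showed that the tangent flows are unions of special Lagrangian cones. More precise descriptions have been obtained, among others, by Li and Székelyhidi [15] and by Stolarski and Su [19]. Joyce's programme [12] therefore requires flows that start from singular Lagrangians.

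There are two kinds of such flows. Begley and Moore [2] and Ghosh [7] construct flows that become smooth at once, by gluing in a self-expander. Behrndt [3, Thm. 5.12] instead keeps the singularities and lets them move. He assumes that they are modelled on *stable* special Lagrangian cones. His singular points and cones are of class $W^{1,p}$ in time, and in [3, §5.5] he leaves open whether this can be improved. His theorem contains no uniqueness statement.

Stability is very restrictive. The Harvey–Lawson cones in $\mathbb C^m$ are unstable for $m\geq4$ [11, §3.2], and Haskins [8] proved that only one torus cone in $\mathbb C^3$ is stable. One would like to remove the hypothesis. We show that it cannot be removed, and we find the necessary and sufficient condition that replaces it.

### 1.2 Results and overview of this paper

Call a special Lagrangian cone *weakly stable* if its homogeneous harmonic functions of order in $(0,2)$ are linear, and those of order $2$ integrate to deformations through special Lagrangian cones. Stability asks in addition that these deformations be rotations. We prove the following; the precise statement is Theorem 5.10.

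* For arbitrary cones there is at most one flow with conical singularities from a given Lagrangian.
* The flow exists if the cones are weakly stable. The cones may then change their shape.
* Whenever the flow exists, the singular points and cones are smooth in $t$ for small $t>0$. The velocity of a singular point is read off from the mean curvature, which is bounded.
* If a cone is not weakly stable, there is no such flow after a generic small perturbation of the initial Lagrangian. The perturbation may vanish to any prescribed order at the singular point. If one requires the cones to keep their shape, then stability itself is necessary.

If a cone has a nonlinear homogeneous harmonic function of order in $(0,2)$, it can disappear instantly from *every* Brakke flow (Proposition 5.9). On the other hand, symmetry restores existence for many unstable cones, including all Harvey–Lawson cones (Theorem 5.12).

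We also find the sharp Hölder exponents at $t=0$. They show that the $W^{1,p}$ regularity stated in [3] does not in general hold up to $t=0$ (Corollary 5.11). Our proofs use the geometric set-up of [3] but none of its analytic results.

Two questions remain open here. We know no example of a cone that is weakly stable but not stable, and we do not construct Lagrangian flows that resolve an unstable singularity.

In Section 2 we recall the flow. Section 3 treats the heat equation on a cone, using discrete asymptotics as in [3]. Section 4 discusses cones and conical singularities, and Section 5 contains the nonlinear analysis. The main difficulty is that the natural function spaces give no time derivative of the singular point. At distance $r$ we therefore translate by an average of its position over a time interval of length $r^2$, and correct the result so that it stays Lagrangian. Such averaging is modelled on the regularizing changes of variables used in free boundary problems, see Lannes [14].

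## 2 Generalized Lagrangian mean curvature flow

Let $(M,J,\omega,\Omega)$ be an almost Calabi–Yau manifold of dimension $m\geq 3$, that is, a Kähler manifold with a holomorphic volume form. Define $\psi$ by $|\Omega|=2^{m/2}e^{m\psi}$. We write $\omega'$ for the standard form on $\mathbb C^m$.

The angle $\theta(F):L\to\mathbb R/\pi\mathbb Z$ of a Lagrangian $F:L\to M$ is the argument of $F^*\Omega$. The generalized mean curvature $K=H-m(\nabla\psi)^\perp$ satisfies $F^*(K\lrcorner\,\omega)=-d\theta$, see [3, Prop. 2.8]. A family of Lagrangians *flows* if its normal velocity is $K$. In a Calabi–Yau manifold this is mean curvature flow.

Let $\mathbf d$ be the exterior derivative on $L\times[0,T]$. A family of immersions satisfies $F^*\omega=F_t^*\omega+dt\wedge F_t^*(\partial_tF\lrcorner\,\omega)$. This gives the following criterion.

**Lemma 2.1.** *If $F^*\omega=\mathbf d(\varpi\,dt)$, then each $F_t$ is Lagrangian. The family flows if and only if $d\varpi=d\theta$ on $L$ at each time.*

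A Lagrangian neighbourhood $\Phi$ is an embedding of a neighbourhood of the zero section of $T^*L$ with $(\Phi\circ\eta)^*\omega=-d\eta$ for all small one-forms $\eta$. Graphs of closed forms $\eta_t$ flow if and only if
$$\partial_t\eta_t=d\theta. \tag{1}$$
The linearization of $v\mapsto\theta(\Phi\circ dv)$ is the Laplacian plus a first order operator. On a special Lagrangian in $\mathbb C^m$, a variation with normal part $J\nabla v$ changes the angle by exactly $\Delta v$ to first order.

## 3 Linear parabolic equations on Riemannian cones

### 3.1 Weighted Hölder spaces and discrete asymptotics

Let $C$ be the cone over a compact connected $(m-1)$-manifold $\Sigma$, with coordinates $x=(\sigma,r)$. Choose an orthonormal basis of eigenfunctions with
$$\Delta_\Sigma\varphi_j=-\alpha_j(\alpha_j+m-2)\varphi_j,\qquad 0=\alpha_0<\alpha_1\le\dots$$
The functions $r^{\alpha_j}\varphi_j$ are harmonic. Put $\mathcal D_C=\{\alpha_j\}$.

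We call $\delta\in(0,1)$ *admissible* if no $\alpha_j+2k$ with $k\in\mathbb N$ lies in $(2,2+\delta]$. All small $\delta$ are admissible, and admissibility implies $\delta<\alpha_1$. Fix such a $\delta$.

Let $\mathsf P$ consist of $r^2\varphi_0$ and the functions $r^{\alpha_j}\varphi_j$ with $\alpha_j\le2$. For $p\in\mathsf P$ let $|p|$ be its order of homogeneity, and set $s_p=(2+\delta-|p|)/2$. Then $s_{\varphi_0}=1+\delta/2$, and all other $s_p$ lie in $(0,1)$.

A *cylinder of size $\rho$* is the product of $\{\rho/2\le r\le\rho\}$ with a subinterval of $[0,T]$ of length at most $\rho^2$. Scaled norms on it are computed after a parabolic dilation to size one. We use the following spaces.

* $C^\infty_\gamma$ consists of the functions of $x$ with $|\nabla^kv|=O(r^{\gamma-k})$ as $r\to0$, for all $k$.
* $C^{k,\delta}_\gamma$, for $k=0,2$, consists of the functions of $(x,t)$ whose scaled parabolic $C^{k+\delta,(k+\delta)/2}$ norm [13] on cylinders of size $\rho$ is $O(\rho^\gamma)$. The norm is the best constant.
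* $C^s_0$ consists of the $C^s$ paths on $(-\infty,T]$ that vanish for $t\le0$, normed by the top Hölder seminorm. The paths may take values in a Banach space.
* $Y$ consists of the functions that are $\delta$-Hölder for the parabolic distance and vanish at the vertex at $t=0$, normed by the Hölder seminorm. Evaluation at the vertex gives $Y=C_0^{\delta/2}\oplus C^{0,\delta}_\delta$.

Fix $\phi\in C_c^\infty(1,2)$ with $\int\phi=1$ and $\int\tau\phi(\tau)\,d\tau=0$. For a path $c$ define
$$\tilde c(r,t)=\int\phi(\tau)\,c(t-r^2\tau)\,d\tau .$$

**Lemma 3.1.** *Let $c\in C^s_0$ with $s\in(0,2)\setminus\{1\}$. Then $\tilde c$ is smooth for $r>0$ and vanishes for $t\le r^2$. Let $t_0$ be a time in a cylinder of size $\rho$, and let $c_{t_0}$ be the Taylor polynomial of $c$ of degree $\lfloor s\rfloor$ at $t_0$. Then $\tilde c-c_{t_0}=O(\rho^{2s}\|c\|)$ in scaled $C^\infty$ on the cylinder.*

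*Proof.* Averaging fixes affine functions, so
$$\tilde c-c_{t_0}=r^{-2}\int\phi\big((t-t')/r^2\big)\,(c-c_{t_0})(t')\,dt'.$$
On the support of the kernel $c-c_{t_0}=O(\rho^{2s}\|c\|)$, and all derivatives fall on the kernel. ∎

In particular $\tilde c-c$ lies in $C^{0,\delta}_\delta$ if $s=\delta/2$, and in $C^{2,\delta}_{2+\delta}$ if $s=1+\delta/2$.

Let $X$ be the space of functions
$$u=v+\sum_{p\in\mathsf P}\tilde c_p\,p,\qquad v\in C^{2,\delta}_{2+\delta},\quad c_p\in C_0^{s_p},$$
with the sum of the norms. The decomposition is unique because $u=\sum c_p(t)p+O(r^{2+\delta})$. We call the $c_p$ the *coefficients* of $u$. Let $X_0\subset X$ be the subspace on which $u(\cdot,0)=0$. By Lemma 3.1, $\partial_t-\Delta:X\to Y$ is bounded.

We write $\|\cdot\|_\rho$ for the norm of $X$ or $Y$ on
$$Q_\rho=\{r\le\rho\}\times[0,\min(T,\rho^2)].$$
The dilations $u\mapsto\rho^{-2-\delta}u(\rho x,\rho^2t)$ on $X$ and $h\mapsto\rho^{-\delta}h(\rho x,\rho^2t)$ on $Y$ turn $\|\cdot\|_\rho$ into $\|\cdot\|_1$.

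### 3.2 The heat equation

**Proposition 3.2.** *Let $\gamma\ge0$ and suppose $\|h\|_\rho\le\rho^\gamma$ for all $\rho>0$. There is exactly one solution of $(\partial_t-\Delta)u=h$, $u(\cdot,0)=0$, on $\{r>0\}\times[0,T]$ that is bounded by a polynomial in $r$. It satisfies $\|u\|_\rho\lesssim\rho^\gamma$, with a constant independent of $T$. In particular $\partial_t-\Delta:X_0\to Y$ is an isomorphism.*

*Proof.* Uniqueness follows from the maximum principle with the barriers $\varepsilon\big(r^{2-m}+e^{At}(1+r^2)^k\big)$, for large $k$ and $A$.

By scaling it suffices to treat $\rho=1$ and $T\le1$. Write $h=h_0(t)+g$ with $|g|\lesssim r^\delta(1+r)^\gamma$. The term $h_0$ contributes $\int_0^th_0\in C_0^{1+\delta/2}$ to $u$, so we may assume $h=g$.

The heat kernel of the cone is given by Cheeger's Bessel function formula [4]. Expanding the Bessel functions, for $y=(\sigma',r')$ it reads
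$$\mathsf H(\tau,x,y)=\frac{2e^{-(r^2+r'^2)/4\tau}}{(4\tau)^{m/2}}\sum_{j,k\geq0}\frac{(rr'/4\tau)^{\alpha_j+2k}}{k!\,\Gamma(\alpha_j+k+\frac m2)}\varphi_j(\sigma)\varphi_j(\sigma'). \tag{2}$$
It is positive and acts on radial functions as the heat kernel of $\mathbb R^m$ does. Hence, for $r\le2$ and $\tau\le1$,
$$\int\mathsf H\,|g|\,dy\lesssim(r+\sqrt\tau)^\delta. \tag{3}$$

Let $\beta>2+\delta$ be the least number $\alpha_j+2k$ above $2$. Expand (2) in powers of $r$. For $r^2\le\tau$ we get
$$\mathsf H=\sum_{p\in\mathsf P}p(x)k_p(\tau,y)+O\big((r^2/\tau)^{\beta/2}\tau^{-m/2}e^{-r'^2/8\tau}\big). \tag{4}$$
Indeed, scale to $4\tau=1$. Weyl's law, the polynomial bounds for $\sup|\varphi_j|$, and the inequality $\Gamma(\alpha_j+k+\frac m2)\ge k!\,\Gamma(\alpha_j+\frac m2)$ bound the omitted terms by $O(r^\beta e^{-r'^2+4r'})$. Each $k_p$ has Gaussian decay and is parabolically homogeneous of degree $-m-|p|$. Thus
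$$\int|\partial_\tau^lk_p|\,r'^\delta(1+r')^\gamma\,dy\lesssim\tau^{s_p-1-l}\qquad(\tau\le1). \tag{5}$$

Define
$$u=\int_0^t\!\!\int\mathsf H(\tau,x,y)g(y,t-\tau)\,dy\,d\tau,\qquad c_p=\int_0^t\!\!\int k_p(\tau,y)g(y,t-\tau)\,dy\,d\tau.$$
Then $u$ solves the Cauchy problem. If $s_p<1$, then (5) gives
$$|c_p(t+\epsilon)-c_p(t)|\lesssim\int_0^\infty\min(\tau^{s_p-1},\epsilon\tau^{s_p-2})\,d\tau\lesssim\epsilon^{s_p}.$$
For $p=\varphi_0$ the integral in (5) with $l=0$ tends to zero with $\tau$. We can therefore differentiate once in $t$ and apply the same estimate to $\partial_\tau k_p$. So every $c_p$ is bounded in $C_0^{s_p}$.

Next we estimate $u-\sum c_pp$ for $r\le2$. By (3) and (5) the times $\tau\le r^2$ contribute $O(r^{2+\delta})$. By (4) the remaining times contribute at most a multiple of
$$\int_{r^2}^\infty(r^2/\tau)^{\beta/2}\tau^{\delta/2}\,d\tau\lesssim r^{2+\delta}.$$
Thus $v=u-\sum\tilde c_pp$ is $O(r^{2+\delta})$, vanishes at $t=0$, and has $(\partial_t-\Delta)v$ bounded in $Y$ on $\{r\le2\}$.

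Integration against bump functions on cylinders of size $\rho\to0$ shows that $(\partial_t-\Delta)v$ vanishes at the vertex. It is therefore bounded in $C^{0,\delta}_\delta$. The scaled Schauder estimates [13] now bound $v$ in $C^{2,\delta}_{2+\delta}(Q_1)$. ∎

**Lemma 3.3.** *Let $N\ge2+\delta$ and $\alpha_j\le2$, and let $u$ be the solution for $h=\Delta(r^N\varphi_j)$. For the elements $p=r^{|p|}\varphi_j$ of $\mathsf P$, the coefficient $c_p$ is a positive multiple of $t^{(N-|p|)/2}$. All other coefficients vanish.*

*Proof.* By uniqueness, $u+r^N\varphi_j=\int\mathsf H(t,x,y)r'^N\varphi_j\,dy$. By (2) only the angular factor $\varphi_j$ occurs, and the coefficient of $r^{\alpha_j}\varphi_j$ is
$$\frac{\Gamma\big((N+\alpha_j+m)/2\big)}{\Gamma(\alpha_j+m/2)}\,(4t)^{(N-\alpha_j)/2}.$$
For $j=0$ the equation at the vertex also gives $2m\,c_{r^2\varphi_0}=c_{\varphi_0}'$. ∎

## 4 Lagrangian submanifolds with isolated conical singularities

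### 4.1 Special Lagrangian cones

Our special Lagrangian cones $\iota:C\to\mathbb C^m$ may have any phase. They have compact, connected, embedded links and are not planes.

The linear functions $\ell_y(x)=\omega'(x,y)$ are harmonic on $C$, and $J\nabla\ell_y=y^\perp$. If $y\neq0$, then $\ell_y|_C\ne0$. Otherwise $C$ would be invariant under translation along $y$, hence smooth at $0$, hence a plane.

Choose the $\varphi_j$ so that $2m$ of them span the linear functions. The remaining $p\in\mathsf P$ with $0<|p|<2$ are the *unstable modes*. Put
$$\mathcal K=\ker(\Delta_\Sigma+2m),\qquad V=\mathbb R\oplus\mathcal K.$$
The moment maps of $\mathfrak u(m)$ restrict to elements of $r^2V$ [11, Prop. 3.5].

**Definition 4.1.** The cone $C$ is

* *Legendrian stable* if it has no unstable modes;
* *rigid* if the moment maps span $r^2V$;
* *Jacobi integrable* if for every $\varphi\in\mathcal K$ the field $J\nabla(r^2\varphi)$ is the initial velocity of a smooth path of special Lagrangian cones (compare [10, Def. 6.7]).

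It is *stable* if it is Legendrian stable and rigid. This is the notion used in [3, 11]. It is *weakly stable* if it is Legendrian stable and Jacobi integrable.

Rigid cones are Jacobi integrable, so stable cones are weakly stable. The Harvey–Lawson cone $\{|z_1|=\dots=|z_m|,\ z_1\cdots z_m\ge0\}$ is not Legendrian stable for $m\ge4$, since $\operatorname{Re}(z_1z_2)$ has eigenvalue $2(m-2)$ on its link. Chen and Lien [5] show that for $m=8,9$ it is also not Jacobi integrable.

### 4.2 Nearby cones

For a normal field $n$ along $C$ set $\eta=-\omega'(n,d\iota)-\frac12\omega'(n,dn)$. Then $(\iota+n)^*\omega'=-d\eta$. The normal spaces are Lagrangian, so $\eta$ is a quadratic polynomial in the value of $n$, with invertible linear part.

Inverting it gives a Lagrangian neighbourhood $\Phi_C(x,\eta)=x+n$, defined for $|\eta|/r$ small. It is analytic in $\eta$ and equivariant under dilations and under the unitary symmetries of $C$. The Lagrangian cones near $C$ are exactly $C_f=\Phi_C\circ d(r^2f)$, where $f$ is a small function on $\Sigma$.

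Let $\Upsilon$ be a Darboux chart of $M$ with $d\Upsilon(0)$ unitary. Let $\Omega_y$ and $g_y$ be the values of $\Upsilon^*\Omega$ and of the metric at $y\in\mathbb C^m$. Let $\theta_C$ be the angle of $C$ with respect to $\Omega_0$. The matrix $S_y=g_y^{-1/2}$ is symplectic, and $S_y^*\Omega_y$ is a multiple of $\Omega_0$. So $S_y$ maps the special Lagrangian cones for $\Omega_0$ bijectively to those for $\Omega_y$.

**Lemma 4.2.** *There are smooth maps $f(y,q)\in C^\infty(\Sigma)$, $\theta_*(y,q)\in\mathbb R$ and $\kappa(y,q)\in\mathcal K$, defined near the origin of $\mathbb C^m\times V$ and vanishing there, with the following properties.*

1. *We have $\pi_Vf(y,q)=q$, $\partial_qf(0,0)=\mathrm{id}$ and $\partial_q\kappa(0,0)=0$. The angle of $C_{f(y,q)}$ for $\Omega_y$ is $\theta_C+\theta_*+\kappa$.*
2. *The special Lagrangian cones for $\Omega_y$ near $C$ are the $C_{f(y,q)}$ with $q\in Z_y=\{\kappa(y,\cdot)=0\}$. Near the origin $Z_y=\Psi_y(Z_0)$, for a smooth family of local diffeomorphisms $\Psi_y$ of $V$ with $\Psi_0=\mathrm{id}$.*
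3. *The map $\kappa(0,\cdot)$ is real analytic. It vanishes identically if and only if $C$ is Jacobi integrable.*
4. *The unitary images of $C$ near $C$ form a submanifold $\mathcal O$ of $V$ contained in $Z_0$. It is open in $V$ if and only if $C$ is rigid.*

*Proof.* This is a Lyapunov–Schmidt reduction. The angle of $C_f$, as a map $C^{2,1/2}(\Sigma)\to C^{0,1/2}(\Sigma)$, is smooth in $(y,f)$ and analytic in $f$. Its derivative in $f$ at the origin is $\Delta_\Sigma+2m$, which preserves $V$ and is invertible on $V^\perp$. The implicit function theorem gives a unique small $f\in q+V^\perp$ whose angle lies in $\theta_C+V$. It is smooth by elliptic regularity. This proves 1, the first part of 2, and the analyticity in 3.

Let $\Psi_y(q)$ be the $V$-component of the potential of $S_yC_{f(0,q)}$. This gives the rest of 2.

If $\kappa(0,\cdot)=0$, then $C$ is clearly Jacobi integrable. Conversely, suppose $C$ is Jacobi integrable. Combining its deformations with the rotations $e^{is}$, we see that every element of $V$ is the velocity of a path in $Z_0$. The lowest nonzero Taylor term of $\kappa(0,\cdot)$ would vanish on all these velocities, so there is no such term.

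Finally, 4 holds because $U(m)$ is compact and the tangent space of the orbit is given by the moment maps. ∎

### 4.3 Flows with conical singularities

Let $L$ be a connected manifold that is the union of a compact set and finitely many ends $\Sigma_i\times(0,R)$. The next definition is that of [3, Def. 4.5].

**Definition 4.3.** A Lagrangian embedding $F:L\to M$ has *conical singularities* at distinct points $x_1,\dots,x_n\notin F(L)$, with cones $C_i$ and rate $\nu\in(2,3)$, if the following holds. There are Darboux charts $\Upsilon_i$ with $\Upsilon_i(0)=x_i$ and $A_i=d\Upsilon_i(0)$ unitary, such that $\Upsilon_i^{-1}\circ F-\iota_i\in C^\infty_{\nu-1}$ for a suitable parametrization of the $i$-th end.

**Definition 4.4.** A *flow with conical singularities* is a family $L_t=F_t(L)$, $t\in[0,T]$, of such submanifolds with the following properties.

1. The $L_t$ form a smooth family with normal velocity $K$, and $t\mapsto F_t$ is continuous in $C^\infty_{\rm loc}(L)$.
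2. Locally in $t$, and in a fixed chart of $M$, the maps $F_t-x_i(t)-\iota_{i,t}$ on the $i$-th end are bounded in $C^\infty_{\mu-1}$ for some $\mu>2$. Here $x_i(t)$ is the singular point and $\iota_{i,t}$ is a homogeneous parametrization of the tangent cone $C_i(t)$. Both are continuous in $t$, the latter in $C^\infty(\Sigma_i)$.

No time derivatives of $x_i(t)$ or $C_i(t)$ are assumed, and the cones may change their shape.

We use the following neighbourhood theorem, see [10, §4] and [3, §4.3]. Let $F_0$ be as in Definition 4.3. After shrinking and reparametrizing the ends, $F_0=\Upsilon_i\circ\Phi_{C_i}\circ da$ on the $i$-th end, with $a\in C^\infty_\nu$. Moreover $F_0$ has a Lagrangian neighbourhood $\Phi_L$ with
$$\Phi_L(x,\eta)=\Upsilon_i\big(\Phi_{C_i}(x,\eta+da)\big)\quad\text{on the $i$-th end.}$$

## 5 Mean curvature flow of Lagrangian submanifolds with conical singularities

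### 5.1 Setting up the problem

Fix $F_0$ with *arbitrary* cones, and fix $\delta\le\nu-2$ admissible for all of them. We write formulas for one end and drop the index $i$. With several ends, each has its own coefficients.

Extend the cone metric and the function $r>0$ to $L$, with $r\geq R$ off the ends. For $T\ll R^2$ the terms $\tilde c_pp$ are supported in the ends, so $X$, $X_0$ and $Y$ are defined on $L\times[0,T]$. Write $u\in X_0$ as
$$u=v+\tilde c+\ell_{\tilde b}+r^2\tilde q+\sum_{p\text{ unstable}}\tilde z_p\,p.$$
Here $c\in C_0^{1+\delta/2}$ is real, $b\in C_0^{(1+\delta)/2}$ takes values in $\mathbb C^m$, and $q\in C_0^{\delta/2}$ takes values in $V$. The path $b$ will be the singular point and $q$ will describe the cone.

Put $f_t=f(b(t),q(t))$ and $w=v+\tilde c+r^2\tilde f$. On the end define a one-form $\eta$ and maps $E$, $F_u$ by
$$\eta=d(a+w)+\omega'(E,\partial_r\tilde b)\,dr,\qquad E=\Phi_C\circ\eta,\qquad F_u=\Upsilon\circ(E+\tilde b). \tag{6}$$
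This is a pointwise equation for $\eta/r$. It has a unique small solution when $r^{-1}d(a+w)$ and $\partial_r\tilde b$ are small. For $\|u\|\le\Lambda$ this holds once $R$ is small and $T$ is small in terms of $\Lambda$.

Choose a smooth map $\vartheta:L\to\mathbb R/\pi\mathbb Z$ that is homotopic to $\theta(F_0)$ and equals $\theta_C$ on each end. For $r\ge\sqrt T$ set
$$F_u=\Phi_L\circ(dv+t\,d\vartheta).$$
This agrees with (6) where both are defined. Let $\Theta(F_u)$ be the real lift of $\theta(F_u)-\vartheta$. We obtain $\vartheta$ by modifying $\theta(F_0)$ near the vertices and shrinking $R$, so we can arrange that $\Theta(F_0)$ tends to zero at every vertex. Define
$$I=-\int_r^\infty\omega'(\partial_r\tilde b,\partial_t\tilde b)\,dr,\qquad P(u)=\partial_tw+\omega'(E,\partial_t\tilde b)+I-\Theta(F_u).$$

**Proposition 5.1.** *Suppose $v$ is smooth. Then $F_u$ is a family of Lagrangians, and it flows if and only if $P(u)$ depends only on $t$.*

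*Proof.* On the end,
$$F_u^*\omega=-\mathbf d\eta+\mathbf d\big[\omega'(E,\mathbf d\tilde b)\big]+\tilde b^*\omega'. \tag{7}$$
Here $\tilde b^*\omega'=\mathbf d(I\,dt)$. By (6),
$$\eta-\omega'(E,\mathbf d\tilde b)=\mathbf d(a+w)-\big(\partial_tw+\omega'(E,\partial_t\tilde b)\big)dt.$$
So $F_u^*\omega=\mathbf d[(P(u)+\theta)\,dt]$. The same formula holds for $r\geq\sqrt T$, where $F_u^*\omega=\mathbf d[(\partial_tv+\vartheta)\,dt]$. Now apply Lemma 2.1. ∎

The equation $P(u)=0$ is in general overdetermined. We enlarge it to
$$\mathcal P(u)=P(u)+\widetilde{\kappa(b,q)}+(\partial_t-\Delta)\sum_{p\text{ unstable}}\tilde z_p\,p=0. \tag{8}$$
We will solve (8) for all cones. The paths $z=(z_p)$ and $\kappa(b,q)$ are then exactly the obstructions to the flow.

### 5.2 Smoothness of the operator $\mathcal P$

On $Q_\rho$ the expression $\mathcal P(u)$ depends only on the restriction of $a+u$ to $Q_\rho$. As a function of $a+u$ it does not depend on $a$.

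**Lemma 5.2.** *Given $\Lambda$, for all small $\rho$ this function maps the ball $\|a+u\|_\rho<\Lambda$ of $X(Q_\rho)$ smoothly into $Y(Q_\rho)$. On this ball*
$$\|d\mathcal P-(\partial_t-\Delta)\|\lesssim_\Lambda\rho^\delta,$$
*uniformly in $T$.*

*Proof.* Let $\mathcal B$ be the space of functions $g_0(\sigma,t)+g_1$ on $Q_\rho$, where $g_0\in C_0^{\delta/2}$ takes values in $C^1(\Sigma)$ and $g_1\in C^{0,\delta}_\delta$. Then $Y$ is the closed subspace on which $g_0$ does not depend on $\sigma$.

For $\rho=1$ we have $\mathcal B\subset C^{0,\delta}_0$ and $C^{0,\delta}_0\cdot C^{0,\delta}_\delta\subset C^{0,\delta}_\delta$. So $\mathcal B$ is a Banach algebra. Let $\mathcal N(\sigma,\xi)$ be smooth with $\mathcal N(\sigma,0)=0$. Since
$$\mathcal N(g_0+g_1)=\mathcal N(g_0)+g_1\int_0^1\partial_\xi\mathcal N(g_0+sg_1)\,ds,$$
composition with $\mathcal N$ preserves $\mathcal B$ near zero. It is a smooth map by Taylor's formula. Dilating $Q_\rho$ to $Q_1$ multiplies the norm of $\mathcal B$ by $\rho^\delta$. Hence on $Q_\rho$ the derivative of this map at $\xi$ differs from $\partial_\xi\mathcal N(\sigma,0)$ by $O(\rho^\delta\|\xi\|)$.

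The same argument applies to $(b,q)\mapsto(f,\kappa)$, with $f$ and $\kappa$ taking values in $C^3(\Sigma)$.

By (6) and dilation equivariance, $\Theta(F_u)-\omega'(E,\partial_t\tilde b)=\mathcal N(\sigma,\xi)$ for one fixed smooth function $\mathcal N$ of
$$\xi=\big(r,\ \tilde b,\ \partial_r\tilde b,\ r\partial_r^2\tilde b,\ r\partial_t\tilde b,\ r^{-1}\nabla(a+w),\ \nabla^2(a+w)\big). \tag{9}$$
By Lemma 3.1, $\xi\in\mathcal B$ and $\partial_tw\in Y$ are bounded affine functions of $(a+v,c,b,f)$.

The term $I$ is quadratic in $b$. For $\|b\|\le1$ we have $|\partial_rI|\lesssim r^{2\delta-1}$ and
$$|I(r,t)-I(r,t')|\lesssim\int_0^\rho\min\big(1,|t-t'|/s^2\big)s^{2\delta-1}\,ds\lesssim\rho^\delta|t-t'|^{\delta/2}.$$
So $I$ is a quadratic map into $Y$ of norm $O(\rho^\delta)$.

Thus $\mathcal P$ is a smooth map into $\mathcal B$. By Lemma 4.2 its limit as $r\to0$ is
$$c'(t)+I(0,t)-\theta_*(b(t),q(t)),$$
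because the two occurrences of $\kappa$ cancel. This does not depend on $\sigma$, so $\mathcal P$ maps into $Y$.

It remains to compute $d\mathcal P$ up to $O(\rho^\delta)$. On $[0,\rho^2]$ the inclusion $C_0^{(1+\delta)/2}\subset C_0^{\delta/2}$ has norm at most $\rho$. We may therefore evaluate all derivatives at the origin, replace the variation of $f$ by that of $q$, and discard the variations of $\kappa$, of $I$ and of the entry $\tilde b$ in (9).

What remains of $P$ is its linearization at the cone $C$ in flat $\mathbb C^m$. There $\eta=dw+\omega'(x,\partial_r\tilde b)\,dr$ to first order. So the normal part of the variation of $E+\tilde b$ corresponds to the one-form
$$\eta+\omega'(d\iota,\tilde b)=d(w+\ell_{\tilde b}).$$
The linearization is therefore $(\partial_t-\Delta)(w+\ell_{\tilde b})$. The last term of (8) supplies the unstable modes. ∎

### 5.3 Short time existence for the enlarged equation

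Let $D$ be the linearization of $v\mapsto\Theta(\Phi_L\circ dv)$ at $0$. It is elliptic. By (9), on the end $D-\Delta$ is a combination of $\nabla^2$ and $r^{-1}\nabla$ with coefficients in $C^\infty_\delta$. Put
$$\mathcal Lu=(\partial_t-D)v+(\partial_t-\Delta)(u-v).$$

**Lemma 5.3.** *For small $T$ the operator $\mathcal L:X_0\to Y$ is an isomorphism, and $\|\mathcal L^{-1}\|$ is bounded independently of $T$.*

*Proof.* Let $\chi$ equal $1$ on $[0,1]$ and $0$ on $[2,\infty)$. On the cone consider
$$\mathcal L_1u=(\partial_t-\Delta)u-\chi(r/\rho)(D-\Delta)v.$$
It differs from $\partial_t-\Delta$ by $O(\rho^\delta)$. Fix $\rho$ so small that $\mathcal L_1$ is invertible, by Proposition 3.2.

Embed $\{r\ge\rho/100\}\subset L$ in a closed manifold and extend $D$ to an elliptic operator there. Then $\mathcal L_2=\partial_t-D$, with zero initial data, is invertible by Schauder theory. Both inverses are bounded uniformly in $T$.

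Choose a partition of unity $\psi_1+\psi_2=1$ for these two regions, and cutoffs $\chi_k$ equal to $1$ on the support of $\psi_k$. We take all their derivatives to be supported in $\{\rho/50\le r\le\rho\}$. For $\sqrt T<\rho/100$ set $\mathcal R=\sum\chi_k\mathcal L_k^{-1}\psi_k$. Then
$$\mathcal L\mathcal R-1=\sum[\mathcal L,\chi_k]\mathcal L_k^{-1}\psi_k,\qquad \mathcal R\mathcal L-1=\sum\chi_k\mathcal L_k^{-1}[\psi_k,\mathcal L].$$
The commutators are first order spatial operators on a fixed compact set, and they act on functions vanishing at $t=0$. By interpolation their norms are $O(T^{1/2})$. The claim follows. ∎

**Proposition 5.4.** *For small $T$ equation (8) has a solution $u\in X_0$. Any two solutions agree for a short time, even if they belong to different admissible $\delta$.*

*Proof.* We claim that for $\|u\|\le\Lambda$ and small $T$,
$$\|d\mathcal P(u)-\mathcal L\|\lesssim_\Lambda T^{\delta/2}. \tag{10}$$
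On $\{r\le2\sqrt T\}$ this follows from Lemma 5.2 with $\rho=2\sqrt T$ and the bound for $D-\Delta$.

On $\{r\ge\sqrt T\}$ we have $\mathcal P(u)=\partial_tv-\Theta(\Phi_L\circ(dv+t\,d\vartheta))$. There $(d\mathcal P(u)-\mathcal L)\dot u$ is a sum of products of two factors. One is a difference of coefficients, and the other is $r^{-1}\nabla\dot v$ or $\nabla^2\dot v$. For $\|\dot u\|\le1$ both have bounded Hölder seminorm and vanish at $t=0$, so both are uniformly $O(T^{\delta/2})$. This proves (10).

The norm of $\mathcal P(0)$ in $Y$ is bounded independently of $T$. So for every large $\Lambda$ and every $T\le T(\Lambda)$, the map $u\mapsto u-\mathcal L^{-1}\mathcal P(u)$ is a contraction of the ball of radius $\Lambda$. (This is the usual scheme for fully nonlinear parabolic equations [17, Ch. 8].)

Restriction to a shorter time interval preserves solutions and does not increase norms. Decreasing $\delta$ enlarges $X_0$. Hence any two solutions lie in one such ball for small $T$, and they agree. ∎

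From now on $u$ denotes this solution.

### 5.4 Spatial regularity and the correspondence with flows

**Proposition 5.5.** *There is a flow with conical singularities starting at $F_0$ if and only if $z$ and $\kappa(b,q)$ vanish for a short time. In that case every such flow is parametrized by $F_u$ for a short time.*

*Proof.* Suppose first that $z=0$ and $\kappa(b,q)=0$. Then $P(u)=0$. This is a parabolic equation for $v$ whose coefficients are smooth on $L\times[0,T]$, so $v$ is smooth there. By Proposition 5.1 the family $F_u$ flows.

On a cylinder of size $\rho$ containing the time $t_0$, consider $v^\rho=\rho^{-2}v(\rho x,t_0+\rho^2t)$. It is $O(\rho^\delta)$ in $C^{2+\delta,1+\delta/2}$ and solves a uniformly parabolic equation
$$\partial_tv^\rho=\mathcal M(x,t,\nabla v^\rho,\nabla^2v^\rho).$$
The derivatives of $\mathcal M$ in $x$ and in the last two variables are bounded in $C^\infty$. Moreover $\nabla_x\mathcal M(x,t,0,0)=O(\rho^\delta)$ in $C^\infty$. This follows from Lemma 3.1, because $C_{f_{t_0}}$ has constant angle for $\Omega_{b(t_0)}$.

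Difference quotients in $x$ and the Schauder estimates show that all spatial derivatives of $v^\rho$ are $O(\rho^\delta)$. Hence
$$E+\tilde b-b(t)-\Phi_C\circ d(r^2f_t)$$
is bounded in $C^\infty_{1+\delta}$. This is Definition 4.4(2), with $\mu=2+\delta$. It also shows that $F_u(\cdot,t)$ is an embedding on a fixed neighbourhood of the vertex. Elsewhere it is $C^1$-close to $F_0$, so it is an embedding for small $t$.

Conversely, let $L_t$ be a flow with conical singularities starting at $F_0$. Decrease $\delta$ so that $2+\delta\le\mu$, take $T$ small, and work in the chart $\Upsilon$. Let $b(t)$ be the singular point. By Lemma 4.2 the tangent cone is $C_{f_t}$, where $f_t=f(b(t),q(t))$, the path $q$ is continuous, and $\kappa(b,q)=0$. On $L_t$ the angle minus its limit at the vertex is bounded in $C^\infty_\delta$. We construct a solution of (8) in three steps.

*Step 1: Hölder continuity of $b$ and $q$.* Fix $t_0$ and a small $\rho$. Let $|t-t_0|\le\rho^2$ and $y=b(t)-b(t_0)$. As long as $|y|\le\varepsilon\rho$, the submanifold $L_t-b(t_0)$ is a graph $\Phi_C\circ\eta_t$ over $\{\rho/4\le r\le2\rho\}$, with
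$$\eta_t=d(r^2f_t)+d\ell_y+o(1)|y|+O(\rho^{1+\delta}).$$
Here $o(1)\to0$ as $\varepsilon,T\to0$. By (1), $|\partial_t\eta_t|\lesssim\rho^{\delta-1}$, so $|\eta_t-\eta_{t_0}|\lesssim\rho^{1+\delta}$. Evaluating on $\partial_r$ gives
$$\big|2r(f_t-f_{t_0})(\sigma)+\ell_y(\sigma)\big|\le o(1)|y|+O(\rho^{1+\delta}).$$
Use this at $r=\rho$ and at $r=2\rho$. Since $y\mapsto\ell_y|_\Sigma$ is injective, we obtain
$$|y|+\rho\sup|f_t-f_{t_0}|\lesssim\rho^{1+\delta}.$$
For small $\rho$ this gives $|y|<\varepsilon\rho/2$. By continuity the estimate therefore holds for all $|t-t_0|\le\rho^2$. Thus $b\in C_0^{(1+\delta)/2}$ and $q\in C_0^{\delta/2}$.

*Step 2: the potential on the end.* Since $f_t=f(b(t),q(t))$, Step 1 bounds $f_t-f_{t_0}$ by $O(\rho^\delta)$ in every $C^k(\Sigma)$. Dilate $\mathbb C^m$ about $b(t_0)$, and time about $t_0$, so that $\rho$ becomes $1$. Then $\eta_t-d(r^2f_{t_0})$ is $O(\rho^\delta)$ with all spatial derivatives. By (1) the same holds for all time derivatives. By Lemma 3.1 it also holds for $\tilde b-b(t_0)$.

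The implicit function theorem now represents $L_t$ near the vertex as $E+\tilde b$, with $E=\Phi_C\circ\eta$ for a unique small $\eta$. The one-form
$$\zeta=\eta-\omega'(E,\partial_r\tilde b)\,dr-d(a+r^2\tilde f)$$
satisfies $|\nabla^j\partial_t^k\zeta|\lesssim r^{1+\delta-j-2k}$ and vanishes at $t=0$. It is closed by (7), since $L_t$ is Lagrangian. So $\zeta=dv^\flat$, where $v^\flat=\int_0^r\zeta(\partial_r)$.

We have $v^\flat\in C^{2,\delta}_{2+\delta}$. The only estimate that is not immediate is
$$|\partial_tv^\flat(t)-\partial_tv^\flat(t')|\lesssim\int_0^r\min\big(1,|t-t'|/s^2\big)s^{\delta-1}\,ds\lesssim|t-t'|^{\delta/2}.$$

*Step 3: the equation.* Define $c\in C_0^{1+\delta/2}$ by $c'=\theta_*(b,q)-I(0,\cdot)$, and set $v=v^\flat+c-\tilde c\in C^{2,\delta}_{2+\delta}$. By Proposition 5.1, $P$ depends only on $t$ along the end. It tends to zero at the vertex, so it vanishes.

For $r\ge\sqrt T$, equation (1) shows that $L_t$ is the graph of $t\,d\vartheta+d\int_0^t\Theta$ in $\Phi_L$. On the overlap with the end we have $v=\int_0^t\Theta$, because $P=0$ there. So this formula extends $v$ to $L$.

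With $z=0$ we have found a solution of (8) in $X_0$. By Proposition 5.4 it equals $u$ for a short time. ∎

### 5.5 Time regularity of the flow

**Proposition 5.6.** *After decreasing $T$, for every $k$ the tuple $(t\partial_t)^k(v,c,b,q,z)$ lies in $X_0$. Suppose moreover that $F_u$ is a flow with conical singularities, and fix $t\in(0,T)$. Then*
$$K=b'(t)^\perp+O(r)\quad\text{as }r\to0,$$
*and $L_t$ has rate $\gamma$ for every $\gamma\in(2,3)$ with $(2,\gamma]\cap\mathcal D_{C(t)}=\emptyset$.*

*Proof.* We use Angenent's parameter trick [1], regarding elements of $X_0$ as tuples. For $\lambda$ near $1$ define $\mathcal P_\lambda$ by making three replacements in the definition of $\mathcal P$:
$$\partial_t\to\lambda^{-1}\partial_t,\qquad t\,d\vartheta\to\lambda t\,d\vartheta,\qquad\phi(\tau)\to\phi_\lambda(\tau)=\lambda\phi(\lambda\tau).$$
The $\phi_\lambda$-average of $c(\lambda\,\cdot)$ is $\tilde c(r,\lambda t)$. Hence the tuple $u_\lambda(t)=u(\lambda t)$ solves $\mathcal P_\lambda(u_\lambda)=0$, and it is bounded in $X_0$.

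The kernel $\phi_\lambda$ satisfies the same conditions as $\phi$. Its $\lambda$-derivatives have vanishing zeroth and first moments, so the proof of Lemma 3.1 applies to them with no Taylor polynomial left over. Thus all the averaging operators in Lemma 5.2 depend smoothly on $\lambda$ in operator norm, and $\mathcal P_\lambda(u)$ is jointly smooth.

For small $T$ and $\lambda$ near $1$, the map $1-\mathcal L^{-1}\mathcal P_\lambda$ is a uniform contraction of a ball containing $u_\lambda$. So $\lambda\mapsto u_\lambda\in X_0$ is smooth. Differentiating at $\lambda=1$ proves the first claim.

Now fix $t>0$. Near $r=0$ the functions $\tilde c$, $\tilde b$ and $\tilde f$ are smooth in $(r^2,t)$, and $\nabla\partial_tv=O(r^{1+\delta})$. The exterior derivative of $P(u)=0$ therefore gives
$$d\theta=\omega'\big(d(E+\tilde b),b'(t)\big)+O(r).$$
This is the formula for $K$.

In particular, if $\theta_t$ is the angle of $C(t)$, then $\theta-\theta_t=O(r)$. This function also lies in $C^\infty_\delta$, so by interpolation it lies in $C^\infty_{\gamma-2}$.

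In a Darboux chart centred at the singular point, write $L_t$ as the graph of $dh$ over $C(t)$. Suppose $h\in C^\infty_\mu$ with $2<\mu<\gamma$. Expanding the angle gives $\theta-\theta_t-\Delta h\in C^\infty_{\min(1,2\mu-4)}$. Hence $\Delta h\in C^\infty_{\mu'-2}$ for $\mu'=\min(\gamma,2\mu-2)$. Since $[\mu,\mu']$ contains no element of $\mathcal D_{C(t)}$, the weighted elliptic theory [16] gives $h\in C^\infty_{\mu'}$. Finitely many such steps reach $\gamma$. ∎

### 5.6 Obstructions to the flow

Fix one end, a cutoff $\chi$ supported in it and equal to $1$ near the vertex, and a number $N>2$. Let $W=\operatorname{span}\{\varphi_j:\alpha_j\le2\}$. For small $\varphi\in W$ put
$$F_0^\varphi=\Phi_L\circ d(\chi r^N\varphi). \tag{11}$$
This Hamiltonian perturbation has the same singular points and cones as $F_0$. Take $\delta\le N-2$. Let $u^\varphi$ be the solution of (8) for $F_0^\varphi$, set up with the same chart $\Upsilon$.

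**Lemma 5.7.** *Let $u_*$ be the solution of Proposition 3.2 for $h=\Delta(r^N(\varphi-\varphi'))$. For each $p\in\mathsf P$, the coefficients of $p$ in $u^\varphi-u^{\varphi'}$ and in $u_*$ differ by $O(t^{(N+\delta-|p|)/2})$.*

*Proof.* Let $\dot a=r^N(\varphi-\varphi')$. Let $\dot u$ be $u^\varphi-u^{\varphi'}$, cut off away from the vertex and regarded as a function on $C$. Define $e$ by
$$(\partial_t-\Delta)\dot u=\Delta\dot a+e.$$
For small $\rho$, Lemma 5.2 and the mean value theorem give
$$\|e\|_\rho\lesssim\rho^\delta\big(\|\dot u\|_\rho+\rho^{N-2-\delta}\big).$$

Suppose $\|\dot u\|_\rho\lesssim\rho^\gamma$, which is true for $\gamma=0$. Since $\dot u$ has bounded support, Proposition 3.2 improves the exponent to $\min(\gamma+\delta,N-2-\delta)$. After finitely many steps we reach $\gamma=N-2-\delta$.

Then $\|e\|_\rho\lesssim\rho^{N-2}$ for all $\rho$, and Proposition 3.2 gives $\|\dot u-u_*\|_\rho\lesssim\rho^{N-2}$. Taking $\rho=\sqrt t$ bounds the difference of the coefficients by $O(t^{s_p+(N-2)/2})$. ∎

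**Proposition 5.8.** *If $C$ is not weakly stable, the set of $\varphi$ for which $F_0^\varphi$ starts a flow with conical singularities lies in the zero set of a nonzero polynomial on $W$. If $C$ is not stable, the same holds for flows whose tangent cone at this end remains a unitary image of $C$.*

*Proof.* Call the set $\mathcal S$. We may assume it contains a point $\varphi'$. Let $\varphi\in\mathcal S$.

Suppose there is an unstable mode $r^{\alpha_j}\varphi_j$. By Proposition 5.5 its coefficient vanishes for a short time in both $u^\varphi$ and $u^{\varphi'}$. Lemmas 3.3 and 5.7 then give $\langle\varphi-\varphi',\varphi_j\rangle=0$. So $\mathcal S$ lies in a hyperplane.

Suppose there is no unstable mode. In the first case $C$ is not Jacobi integrable, and we let $k$ be a nonzero component of $\kappa(0,\cdot)$. In the second case $C$ is not rigid, and we let $k$ be a smooth function vanishing on $\mathcal O$ with $dk(0)\neq0$. In both cases $k$ vanishes to a finite order $d$ at $0\in V$.

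The points $e^\varphi(t)=\Psi^{-1}_{b^\varphi(t)}(q^\varphi(t))$ are zeros of $k$ for small $t$, and they tend to $0$. Put $\epsilon=t^{(N-2)/2}$. By Lemmas 3.3 and 5.7 we have $b^\varphi-b^{\varphi'}=o(\epsilon)$, and
$$e^\varphi(t)=e^{\varphi'}(t)+\epsilon\big(\Gamma(\varphi-\varphi')+o(1)\big)$$
for a surjective linear map $\Gamma:W\to V$.

By Taylor's theorem, for bounded $\xi\in V$,
$$k(e^{\varphi'}(t)+\epsilon\xi)=\Pi_t(\xi)+O(\epsilon^{d+1}),$$
where $\Pi_t$ is a polynomial of degree $d$ with $\|\Pi_t\|\gtrsim\epsilon^d$. Along a sequence $t\to0$, chosen independently of $\varphi$, the polynomials $\Pi_t/\|\Pi_t\|$ converge to some $\Pi\ne0$. Passing to the limit gives $\Pi(\Gamma(\varphi-\varphi'))=0$ for every $\varphi\in\mathcal S$. ∎

When there is an unstable mode, the failure is not caused by the uniformity required in Definition 4.4. We show this with the second variation of Gaussian area, an idea taken from Colding and Minicozzi [6].

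**Proposition 5.9.** *Let $M$ be a compact Calabi–Yau manifold or $\mathbb C^m$. Let $r^{\alpha_j}\varphi_j$ be an unstable mode of $C$, let $N>2$ be sufficiently close to $2$, and let $\varphi$ be a small nonzero multiple of $\varphi_j$. Then there are a neighbourhood $U$ of the singular point and $\tau>0$ with the following property. Every Brakke flow starting at $F_0^\varphi(L)$ has Gaussian density strictly less than the density of $C$ at all points of $U\times(0,\tau)$.*

*Proof.* Write $\varrho_y=(4\pi)^{-m/2}e^{-|x-y|^2/4}$ and $\mathcal G_y(S)=\int_S\varrho_y$. The density of $C$ is $\mathcal G_0(C)$. Since $C$ is a minimal cone, the divergence theorem gives
$$\frac d{d\lambda}\mathcal G_{\lambda y}(C)=-\frac\lambda2\int_C|y^\perp|^2\varrho_{\lambda y}. \tag{12}$$
So $y=0$ is the only maximum of $\mathcal G_y(C)$, and it is nondegenerate. Taking $y\in C$ and $\lambda\to\infty$ shows that $\mathcal G_0(C)>1$.

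Embed $M$ isometrically in a Euclidean space. We use Huisken's monotonicity formula [9], in the form with a bounded forcing term [20, §11]. It bounds the density at $(y,s)$ by $1+O(s)$ times the Gaussian area of $F_0^\varphi(L)$ with centre $y$ and scale $\sqrt s$. Suppose this bound is at least $\mathcal G_0(C)$ along a sequence with $s\to0$ and centres $\Upsilon(\sqrt s\,y)$ tending to the singular point.

If $|y|\to\infty$ along a subsequence, the rescaled submanifolds subconverge to a plane or to the empty set, with bounded area ratios. The bound then has upper limit at most $1$, which is impossible. A finite nonzero limit of $y$ is excluded by (12). Hence $y\to0$.

Take $N<\min(\nu,5/2)$ and put $\epsilon=s^{(N-2)/2}$. The rescaled end is the graph of $\epsilon\,d(r^N\varphi+e)$, where $|\nabla^ke|\lesssim s^{(\nu-N)/2}r^{\nu-k}$. Replacing the ambient geometry by the flat one, and discarding the rest of $L$, changes the bound by $O(\sqrt s)=o(\epsilon^2)$.

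The gradient of $\mathcal G_0$ is $-(H+x^\perp/2)$. It vanishes on $C$. The linearization of $H+x^\perp/2$ in the direction $J\nabla h$ is $J\nabla\mathsf Lh$, where $\mathsf L=\Delta-\frac12r\partial_r+1$. The second variation in the direction $r^N\varphi$ is thus
$$\mathsf Q(N)=-\int_C\big\langle\nabla\mathsf L(r^N\varphi),\nabla(r^N\varphi)\big\rangle\varrho_0.$$
Let $\Delta_\Sigma\varphi=-\lambda\varphi$, so that $0<\lambda<2m$. Then
$$\mathsf Q(2)=-\lambda(2m-\lambda)\int_C\varphi^2\varrho_0<0.$$
Hence $\mathsf Q(N)<0$ for $N$ near $2$.

The mixed second derivative in $\epsilon$ and $y$ is $\int_C\langle\nabla\mathsf L(r^N\varphi),\nabla\ell_y\rangle\varrho_0$. It vanishes because $\varphi$ is an eigenfunction orthogonal to the linear functions. The Gaussian weight controls the Taylor remainder, so the bound equals
$$\mathcal G_0(C)+\tfrac12\epsilon^2\mathsf Q(N)-\tfrac14\int_C|y^\perp|^2\varrho_0+o(\epsilon^2+|y|^2).$$
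This is eventually less than $\mathcal G_0(C)$, a contradiction. ∎

### 5.7 The main results

**Theorem 5.10.** *Let $M$ be an almost Calabi–Yau manifold of dimension $m\ge3$. Let $F_0:L\to M$ be a Lagrangian submanifold with conical singularities $x_1,\dots,x_n$ of rate $\nu$, modelled on arbitrary special Lagrangian cones $C_1,\dots,C_n$. Let $\delta\le\nu-2$ be admissible for these cones.*

1. *On any interval $[0,T]$ there is at most one flow with conical singularities starting at $F_0$.*
2. *If all $C_i$ are weakly stable, such a flow exists for some $T>0$.*
3. *Whenever the flow exists, the following hold after decreasing $T$.*
   * *The singular points $x_i(t)$ and the tangent cones $C_i(t)$ are smooth on $(0,T)$. They are Hölder continuous up to $t=0$, with exponents $(1+\delta)/2$ and $\delta/2$ respectively.*
   * *If $C_i$ is rigid, then $C_i(t)=A_i(t)C_i$ for unitary frames $A_i(t)$ that are smooth on $(0,T)$ and $\delta/2$-Hölder up to $t=0$, with $A_i(0)=A_i$.*
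   * *For $t\in(0,T)$ the mean curvature of $L_t$ is bounded, and $K=x_i'(t)^\perp+O(r)$ near $x_i(t)$.*
   * *For $t\in(0,T)$, the submanifold $L_t$ has every rate $\gamma\in(2,3)$ at $x_i(t)$ for which $(2,\gamma]\cap\mathcal D_{C_i(t)}=\emptyset$.*
4. *Suppose some $C_i$ is not weakly stable, and let $N>2$ be arbitrary. Then for all small $\varphi\in W$ outside a proper algebraic subset, no flow with conical singularities starts at the perturbation (11), for any $T>0$. If $C_i$ is only assumed not to be stable, the same holds for flows in which $C_i(t)$ remains a unitary image of $C_i$.*

*Proof.* By Proposition 5.5 two flows starting at $F_0$ agree for a short time. If they agree on $[0,t_0)$, then by continuity they agree at $t_0$. Proposition 5.5 holds for arbitrary cones, so we can apply it again to $L_{t_0}$. This proves 1.

If the cones are weakly stable, there are no unstable modes, and $\kappa\equiv0$ by Lemma 4.2(2),(3). So 2 follows from Propositions 5.4 and 5.5.

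Part 3 follows from Propositions 5.5 and 5.6. For the frames, let $q\mapsto A_q\in U(m)$ be a smooth local section over $\mathcal O$ through the identity, and take $d\Upsilon(b)\,S_b\,A_{\Psi_b^{-1}(q)}$.

Part 4 is Proposition 5.8. ∎

**Corollary 5.11.** *For weakly stable cones and $\nu=2+\delta$ with $\delta$ admissible, neither Hölder exponent in Theorem 5.10(3) can be increased. For stable cones the frames $A_i(t)$ cannot in general be chosen in $W^{1,2}(0,T)$.*

*Proof.* Take $N=\nu$, and let $\varphi$ be the sum of a nonzero linear function and a nonzero element of $V$. By Lemmas 3.3 and 5.7, $|b^\varphi-b^0|$ is comparable to $t^{(1+\delta)/2}$ and $|q^\varphi-q^0|$ is comparable to $t^{\delta/2}$. So the flows of $F_0$ and $F_0^\varphi$ cannot both satisfy a better estimate. Frames in $W^{1,2}(0,T)$ would give $|q(t)|\lesssim t^{1/2}$, while $\delta<1$. ∎

Finally, symmetry can force the obstructions to vanish.

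**Theorem 5.12.** *Let a compact Lie group $G$ act on $M$, preserving $J$, $\omega$, $\Omega$ and $F_0(L)$ and fixing each $x_i$. Suppose that every $G$-invariant homogeneous harmonic function on $C_i$ of order in $(0,2]$ is the restriction of a linear function or of a moment map of $\mathfrak u(m)$. Then a flow with conical singularities starts at $F_0$. It is $G$-invariant and satisfies parts 1 and 3 of Theorem 5.10.*

*Proof.* Since $G$ is compact, the Darboux charts, the Lagrangian neighbourhood and $\vartheta$ can be chosen equivariantly. Then $\mathcal P$ is equivariant, and its solution $u$ is invariant by Proposition 5.4. The hypothesis gives $z=0$. Also $b(t)$ is fixed by $G$, and $q(t)$ lies in the space $V^G$ of invariants.

By averaging, every element of $V^G$ comes from the moment map of an element of $\mathfrak u(m)$ that commutes with $G$. So the orbit of $C$ under the centralizer of $G$ fills a neighbourhood of $0$ in $V^G$. This neighbourhood therefore lies in $Z_0$.

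If $y$ is fixed by $G$, then $S_y$ and $\Psi_y$ commute with $G$. So $Z_y$ also contains all small elements of $V^G$. Thus $\kappa(b,q)=0$, and Proposition 5.5 applies. ∎

The hypothesis of Theorem 5.12 holds whenever $G$ acts transitively on the links. For a Harvey–Lawson cone in any dimension it holds already for the finite group of $k$-torsion points of $T^{m-1}$, with $k$ large, since this group fixes no nonconstant character of eigenvalue at most $2m$.

For example, let $M=\{z_1\cdots z_m=1-w^2\}\subset\mathbb C^{m+1}$, with the induced metric and the residue volume form. The set where $|z_1|=\dots=|z_m|$ and $w$ lies on a smooth embedded arc from $-1$ to $1$ is a Lagrangian with two Harvey–Lawson singularities. Theorem 5.12 applies to it, and to all its perturbations with the same cones that are invariant under this finite group. For $m\geq4$, Theorem 5.10(4) shows that generic perturbations of the form (11) admit no flow with conical singularities.
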